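\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle#1\rangle}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the recovery of singularities]
{Fixed angle scattering: a short proof of the recovery of singularities and of its limitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mero\~no's theorems, both positive and negative, on the Sobolev regularity of $q-q_\theta$, where $q_\theta$ is the fixed angle Born approximation of a potential $q$ in dimension $n\ge2$. Once its kernel is cut off, the resolvent is a bounded Fourier multiplier, and one application of H\"older's inequality controls the whole Born series. The exponent $2$ gives the recovery of singularities, and the exponent $\infty$ gives the counterexamples. The argument also reaches the limiting gain of exactly one derivative for $q\in W^{\beta,2}$, $\beta>(n-1)/2$.
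\end{abstract}

\maketitle

\section{Introduction and main results}

In inverse scattering for the operator $-\Delta+q$ in $\RR^n$, one seeks information about the potential $q$ from the scattering amplitude $u_\infty$. To first order in $q$ the amplitude is the Fourier transform of the potential, and inverting this linear relation produces the Born approximation. For large potentials the error need not be small. However, as P\"aiv\"arinta and Somersalo showed \cite{PSo}, it can be smoother than $q$, and then the strongest singularities of $q$ can be read from the data. For fixed angle data this question was studied in \cite{R,ser,M18}, for full data in \cite{PSo,BFRV10}, and for backscattering in \cite{GU,RV,BM09,M19}, among other works. Our purpose is to give a simple proof of the three main theorems of Mero\~no \cite{M18}.

We write $\jp{x}=(1+|x|^2)^{1/2}$. The space $W^{\beta,2}_\delta(\RR^n)$ has the norm $\norm{\jp{\cdot}^\delta\jp{D}^\beta f}_{L^2}$, and $\delta$ is omitted when it is zero. The fixed angle Born approximation $q_\theta$, $\theta\in\SP^{n-1}$, and the full data Born approximation $q_F$ have the formal expansions
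\[
q_\theta\sim q+\sum_{j\ge2}Q_{\theta,j}(q),\qquad q_F\sim q+\sum_{j\ge2}Q_{F,j}(q),
\]
whose terms are defined in Section \ref{sec.2}. Throughout, $n\ge2$ and $\beta\ge0$.

\begin{theorem}\label{teo.limit}
Let $\beta>(n-4)/2$. Suppose that for each real, radial, compactly supported $q\in W^{\beta,2}(\RR^n)$, either $q-q_\theta$ or $q-q_F$ belongs to $W^{\alpha,2}_{loc}(\RR^n)$. Then
\begin{equation}\label{eq.nec}
\alpha\le\min\big(\beta+1,\;2\beta-(n-4)/2\big).
\end{equation}
\end{theorem}

\begin{theorem}[Recovery of singularities]\label{teo.recovery}
Let $\beta>(n-3)/2$, and let $q\in W^{\beta,2}(\RR^n)$ be complex valued with compact support. Then, modulo a $C^\infty$ function, $q-q_\theta$ belongs to $W^{\alpha,2}(\RR^n)$ whenever
\begin{equation}\label{eq.suf}
\alpha\le\beta+1\quad\text{and}\quad\alpha<2\beta-(n-3)/2.
\end{equation}
\end{theorem}

The third result concerns the double dispersion operator $Q_{\theta,2}$. Given $C_0>1$, fix a smooth function $0\le\chi\le1$ that vanishes for $|\eta|\le C_0$ and equals $1$ for $|\eta|\ge2C_0$. We put $\widetilde Q_{\theta,j}(q):=\chi(D)Q_{\theta,j}(q)$.

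\begin{theorem}\label{teo.Q2}
If $\beta>(n-3)/2$ and \eqref{eq.suf} holds, then every $q\in W_2^{\beta,2}(\RR^n)$ satisfies
\begin{equation}\label{eq.Q2}
\norm{\widetilde Q_{\theta,2}(q)}_{W^{\alpha,2}}\le C\norm{q}^2_{W^{\beta,2}_2}.
\end{equation}
In the other direction, let $\beta\ge0$ be arbitrary. If $Q_{\theta,2}$ maps the real, radial, compactly supported elements of $W^{\beta,2}(\RR^n)$ into $W^{\alpha,2}_{loc}(\RR^n)$, then \eqref{eq.nec} holds. The same is true of $Q_{F,2}$.
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{M18} and go slightly further in two respects. There, Theorem \ref{teo.limit} requires $\beta\ge(n-4)/2+2/(n+1)$, and the positive results require $\alpha<\beta+1$. We now see that for $\beta>(n-1)/2$ the best possible gain, one derivative, is attained. We do not address the gap between \eqref{eq.nec} and \eqref{eq.suf} for smaller $\beta$.

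The proof in \cite{M18} splits $Q_{\theta,2}$ into a spherical and a principal value operator. The first is bounded with the trace theorem, and the second with a Lipschitz estimate in the radius and a frequency dependent dyadic decomposition. The terms with $j\ge3$ are handled by the estimates of Ruiz \cite{R}, which rest on $L^p$ resolvent bounds of Kenig--Ruiz--Sogge type, the Stein--Tomas theorem and product estimates in Sobolev spaces. Finally, $Q_{\theta,2}$ is separated from the other terms by varying a coupling constant. The later work \cite{M19} on backscattering has a similar structure.

None of these steps is needed here. They are replaced by a single pointwise inequality, Lemma \ref{lemma.holder}. By iteration, it bounds the Fourier transform of each term of the series by a power of the wave number times a function \emph{that does not depend on the incident wave}. We are then free to choose a different incident wave at each frequency, which is what the Born approximation does. In its $L^\infty$ form, the same inequality shows that for the counterexamples the quadratic term dominates all the higher ones.

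The closest earlier argument is that of Belti\c{t}\u{a} and Melin \cite{BM09}, for a modified backscattering transform in odd dimensions. Using Huygens' principle, they cut off a fundamental solution in $(\RR^n)^j$ for each $j$, bound its Fourier transform by a product of factors like the one in \eqref{eq.m} below, and apply the Cauchy--Schwarz inequality. Our $L^2$ estimate can be seen as a stationary version of their method, which treats one resolvent at a time and works in every dimension. Cutting off the Helmholtz kernel is a familiar device in numerical analysis \cite{V}, and the smoothing of a singular symbol by localization is also used in \cite{HT}. Weighted uniform norms of $\widehat q$ are classical in scattering theory; see \cite{ER}. The potentials of Section \ref{sec.5}, and the idea of using the sign of the imaginary part of the quadratic term, come from \cite{M18}.

Section \ref{sec.2} gives the definitions, states the estimate of the Born series and deduces Theorem \ref{teo.recovery} from it. That estimate and \eqref{eq.Q2} are proved in Sections \ref{sec.3} and \ref{sec.4}, and the negative results in Section \ref{sec.5}. Two routine verifications are left to the appendix.

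\section{The scattering problems and the Born series}\label{sec.2}

We use the convention $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. We write $e_\zeta(x)=e^{i\zeta\cdot x}$ and $B_\rho=\{|x|\le\rho\}$, and $d\sigma$ denotes surface measure. For $k>0$ the outgoing resolvent is $R_kf=E_k*f$, where
\[
\widehat{E_k}(\xi)=(k^2-|\xi|^2+i0)^{-1}.
\]
Recall that the fundamental solution $E_k$ is smooth away from the origin, and that it is the limit in $L^1_{loc}$ and in $\mathcal S'$ of the kernels of $(\Delta+k^2+i\varepsilon)^{-1}$ as $\varepsilon\downarrow0$.

Let $q\in L^2$ have compact support, and let $\zeta=k\theta$ with $\theta\in\SP^{n-1}$. The total field produced by the incident wave $e_\zeta$ is the solution $u\in L^2_{loc}$ of the Lippmann--Schwinger equation
\begin{equation}\label{eq.LS}
u=e_\zeta+R_k(qu),\qquad k=|\zeta|,
\end{equation}
and the scattering amplitude is $u_\infty(k,\theta,\theta')=\widehat{qu}(k\theta')$.

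\emph{Fixed angle data.} Here the incident direction is $\theta$ or $-\theta$, with $\theta$ fixed. If $\eta\cdot\theta\ne0$, exactly one real multiple $\zeta$ of $\theta$ satisfies $|\zeta+\eta|=|\zeta|$, namely
\begin{equation}\label{eq.zeta}
\zeta(\eta)=-\frac{|\eta|^2}{2\,\eta\cdot\theta}\,\theta,
\qquad\text{for which}\qquad
k=\frac{|\eta|^2}{2|\eta\cdot\theta|}\ge\frac{|\eta|}{2}.
\end{equation}
With $\zeta=\zeta(\eta)$, the Born approximation is defined for large $|\eta|$ by
\begin{equation}\label{eq.born}
\widehat{q_\theta}(\eta):=u_\infty\Big(k,\frac{\zeta}{k},\frac{\zeta+\eta}{k}\Big)=\widehat{e_{-\zeta}\,qu}(\eta).
\end{equation}
Iteration of \eqref{eq.LS} leads to the operator
\[
T_\zeta f:=q\,e_{-\zeta}R_{|\zeta|}(e_\zeta f)
\]
and to the multiple dispersion operators
\begin{equation}\label{eq.Qj}
\widehat{Q_{\theta,j}(q)}(\eta):=\big(T_{\zeta}^{\,j-1}q\big)^{\wedge}(\eta)\Big|_{\zeta=\zeta(\eta)}.
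\end{equation}

\emph{Full data.} The functions $\widehat{q_F}$ and $\widehat{Q_{F,j}(q)}$ are the averages of \eqref{eq.born} and \eqref{eq.Qj} over $\theta\in\SP^{n-1}$.

Bounded frequencies contribute only smooth functions. All these objects are therefore understood modulo $C^\infty$, and we may apply $\chi(D)$ to them freely.

We shall work with the norms
\[
\norm{f}_{s,p}:=\norm{\jp{\cdot}^s\widehat f\,}_{L^p}.
\]
For $p=2$ this is a constant multiple of the norm of $W^{s,2}$. We call $(p,s,\gamma)$ \emph{admissible} in the following two cases:
\begin{equation}\label{eq.adm}
\begin{aligned}
&p=2,&\quad&s\ge0,&\quad&0<\gamma\le1,&\quad&\gamma<s-(n-3)/2;\\
&p=\infty,&&s>n/2,&&0<\gamma<1,&&\gamma<s-(n-2).
\end{aligned}
\end{equation}
In both cases $\norm{f}_{L^2}\le C\norm{f}_{s,p}$, and the last condition reads $\gamma<s+1-(n-1)/p'$, where $p'$ is the conjugate exponent. The next proposition says that each new term of the Born series gains $\gamma$ derivatives.

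\begin{proposition}\label{prop.series}
Let $(p,s,\gamma)$ be admissible, and let $q$ have compact support and satisfy $\norm{q}_{s,p}<\infty$. If $C_0$ is large enough, then \eqref{eq.LS} has a unique solution for all $|\zeta|\ge C_0/2$, and for all $\theta$
\begin{equation}\label{eq.series}
\chi(D)(q_\theta-q)=\sum_{j\ge2}\widetilde Q_{\theta,j}(q).
\end{equation}
Moreover, for every $l\ge2$,
\begin{equation}\label{eq.tail}
\sup_{\theta\in\SP^{n-1}}\;\sum_{j\ge l}\norm{\widetilde Q_{\theta,j}(q)}_{s+(l-1)\gamma,\,p}<\infty.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{teo.recovery}]
Since $\beta>(n-3)/2$, we may increase $\alpha$ within the range \eqref{eq.suf} and assume $\alpha>\beta$. Then $(2,\beta,\alpha-\beta)$ is admissible, and we apply Proposition \ref{prop.series} with $l=2$.
\end{proof}

\section{Estimates of the truncated resolvent}\label{sec.3}

Fix $\psi\in C_c^\infty(\RR^n)$ with $\psi=1$ on $B_3$. For $\rho\ge1$, let $m_{k,\rho}$ be the Fourier transform of $\psi(x/\rho)E_k(x)$. If $f$ is supported in $B_\rho$, then
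\begin{equation}\label{eq.trunc}
R_kf=m_{k,\rho}(D)f\quad\text{on }B_\rho,
\end{equation}
because only the values of $E_k$ in $B_{2\rho}$ are involved. The cut-off removes the singularity of the symbol on the sphere $|\xi|=k$.

\begin{lemma}\label{lemma.m}
For $k\ge1/2$, $\rho\ge1$ and $\xi\in\RR^n$,
\begin{equation}\label{eq.m}
|m_{k,\rho}(\xi)|\le\frac{C\rho}{(k+|\xi|)\,\jp{k-|\xi|}}.
\end{equation}
\end{lemma}

We need an elementary fact about spheres, a variant of \cite[Lemma 3.3]{M18}, which is checked in the appendix. If $t,\lambda\ge0$ and $t+\lambda>n-1$, then
\begin{equation}\label{eq.sphere}
\int_{|z|=r}\jp{z-y}^{-t}\,d\sigma(z)\le C(1+r)^\lambda\qquad\text{for all }r>0,\ y\in\RR^n.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma.m}]
By scaling, $m_{k,\rho}(\xi)=\rho^2m_{\rho k,1}(\rho\xi)$, so we may take $\rho=1$. Fix $\xi$. Writing $m_{k,1}=(2\pi)^{-n}\widehat\psi*\widehat{E_k}$ in polar coordinates, we have
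\[
m_{k,1}(\xi)=\int_0^\infty\frac{a(r)}{k-r+i0}\,dr,
\qquad
a(r):=\frac{(2\pi)^{-n}}{k+r}\int_{|z|=r}\widehat\psi(\xi-z)\,d\sigma(z).
\]
Since $(x+i0)^{-1}=\mathrm{p.v.}\,x^{-1}-i\pi\delta$, it follows that
\begin{equation}\label{eq.pv}
|m_{k,1}(\xi)|\le\pi|a(k)|+\sup_{|r-k|\le1/4}|a'(r)|+\int_{r>0,\ |r-k|>1/4}\frac{|a(r)|}{|k-r|}\,dr.
\end{equation}
As $\widehat\psi$ is a Schwartz function, $|\widehat\psi(\xi-z)|$ and $|\nabla\widehat\psi(\xi-z)|$ are at most $C\jp{r-|\xi|}^{-4}\jp{z-\xi}^{-n}$ when $|z|=r$. Hence \eqref{eq.sphere}, with $t=n$ and $\lambda=0$, gives
\[
|a(r)|\le\frac{C}{(k+r)\jp{r-|\xi|}^{4}}
\le\frac{C}{(k+|\xi|)\jp{k-|\xi|}}\cdot\frac{\jp{k-r}}{\jp{r-|\xi|}^{2}}.
\]
In the second step we used that replacing $r$ by $|\xi|$ changes each of $k+r$ and $\jp{k-r}$ by a factor of at most $C\jp{r-|\xi|}$. The same bounds hold for $a'(r)$ when $r\ge1/4$, as one sees by putting $z=r\omega$ and differentiating under the integral. Inserting them in \eqref{eq.pv} proves \eqref{eq.m}.
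\end{proof}

\begin{lemma}\label{lemma.weight}
Let $(p,s,\gamma)$ be admissible. For $k\ge1/2$, $\rho\ge1$ and $y\in\RR^n$,
\[
\norm{\jp{\cdot-y}^{-s}\,m_{k,\rho}}_{L^{p'}}\le C\rho\,k^{-\gamma}.
\]
\end{lemma}

\begin{proof}
If $p=2$, put $\mu=\gamma$. If $p=\infty$, choose $\mu>\gamma$ with $(p,s,\mu)$ still admissible. By admissibility, \eqref{eq.sphere} applies with $t=p's$ and $\lambda=p'(1-\mu)$. Together with \eqref{eq.m}, it bounds the $p'$-th power of the norm by
\[
C\rho^{p'}\int_0^\infty\left(\frac{(1+r)^{1-\mu}}{(k+r)\jp{k-r}}\right)^{p'}dr
\le C(\rho\,k^{-\gamma})^{p'}\int_{\RR}\frac{dr}{\jp{k-r}^{p'(1+\mu-\gamma)}},
\]
since each of $1+r$, $k$ and $\jp{k-r}$ is at most $3(k+r)$. The exponent in the last integral is greater than $1$.
\end{proof}

\section{Estimates of the multiple dispersion operators}\label{sec.4}

Fix an admissible triple $(p,s,\gamma)$ and write $f^\sharp:=\jp{\cdot}^s|\widehat f\,|$, so that $\norm{f}_{s,p}=\norm{f^\sharp}_{L^p}$.

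\begin{lemma}\label{lemma.holder}
Let $q,f\in L^2$ be supported in $B_\rho$, $\rho\ge1$. For every $\eta\in\RR^n$ and every $\zeta$ with $k=|\zeta|\ge1/2$,
\begin{equation}\label{eq.holder}
(T_\zeta f)^\sharp(\eta)\le C\rho\,k^{-\gamma}\,\norm{q^\sharp(\eta-\cdot)\,f^\sharp}_{L^p},
\end{equation}
where $C$ depends only on $n$, $p$, $s$ and $\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq.trunc}, $T_\zeta f$ is the product of the two $L^2$ functions $q$ and $m_{k,\rho}(D+\zeta)f$. Therefore
\begin{equation}\label{eq.T}
\widehat{T_\zeta f}(\eta)=(2\pi)^{-n}\int\widehat q(\eta-\xi)\,m_{k,\rho}(\xi+\zeta)\,\widehat f(\xi)\,d\xi.
\end{equation}
Since $\jp{\eta}^s\le2^s(\jp{\eta-\xi}^s+\jp{\xi}^s)$, we obtain
\[
(T_\zeta f)^\sharp(\eta)\le C\int q^\sharp(\eta-\xi)f^\sharp(\xi)\,\big(\jp{\xi}^{-s}+\jp{\eta-\xi}^{-s}\big)\,|m_{k,\rho}(\xi+\zeta)|\,d\xi.
\]
Now apply H\"older's inequality, and Lemma \ref{lemma.weight} with $y=\zeta$ and $y=\zeta+\eta$.
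\end{proof}

The last factor in \eqref{eq.holder} does not involve $\zeta$. To integrate it in $\eta$ we use
\begin{equation}\label{eq.fubini}
\big\lVert\,\norm{G(\eta-\cdot)F}_{L^p}\big\rVert_{L^p(d\eta)}\le\norm{G}_{L^p}\norm{F}_{L^p},
\end{equation}
which is Fubini's theorem for $p=2$ and is obvious for $p=\infty$.

\begin{proof}[Proof of Proposition \ref{prop.series}]
Let $q\neq0$ be supported in $B_\rho$, $\rho\ge1$. Put $N=\norm{q}_{s,p}$, and let $M=C\rho$ be the constant in \eqref{eq.holder}. Define
\[
F_1:=q^\sharp,\qquad F_{j+1}(\eta):=\norm{q^\sharp(\eta-\cdot)F_j}_{L^p}.
\]
Then $\norm{F_j}_{L^p}\le N^j$ by \eqref{eq.fubini}. By Lemma \ref{lemma.holder} and induction, $T_\zeta^{j-1}q$ is an $L^2$ function supported in $B_\rho$, and
\begin{equation}\label{eq.major}
(T_\zeta^{j-1}q)^\sharp(\eta)\le(Mk^{-\gamma})^{j-1}F_j(\eta)\qquad\text{for all $\eta$ and all }|\zeta|=k\ge1/2.
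\end{equation}
Take $C_0$ so large that $Mk^{-\gamma}\le1/(2N)$ for $k\ge C_0/2$.

For $|\eta|\ge C_0$ we put $\zeta=\zeta(\eta)$ in \eqref{eq.major}. By \eqref{eq.zeta} we have $k\ge C_0/2$ and $k\ge\jp{\eta}/3$. So for $j\ge l$,
\[
\jp{\eta}^{s+(l-1)\gamma}\,|\widehat{Q_{\theta,j}(q)}(\eta)|\le(3M)^{l-1}(2N)^{l-j}F_j(\eta).
\]
The right-hand side has $L^p$ norm at most $(3M)^{l-1}N^l2^{l-j}$, and \eqref{eq.tail} follows.

Next fix $\zeta$ with $k\ge C_0/2$. By \eqref{eq.major}, the series $f=\sum_{j\ge1}T_\zeta^{j-1}q$ converges in the norm $\norm{\cdot}_{s,p}$, hence in $L^2(B_\rho)$ and in $L^1$. As $T_\zeta$ is continuous from $L^2(B_\rho)$ to $L^1$, we have $f=q+T_\zeta f$. This says that $u:=e_\zeta+R_k(e_\zeta f)$ satisfies $qu=e_\zeta f$. Thus $u$ solves \eqref{eq.LS}, and \eqref{eq.born} becomes \eqref{eq.series}. Uniqueness for large $k$ is checked in the appendix.
\end{proof}

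\begin{proof}[Proof of estimate \eqref{eq.Q2}]
As before, we may assume that $(2,\beta,\alpha-\beta)$ is admissible. Let $\widetilde Q(q,f)$ be the bilinear operator with Fourier transform $\chi(\eta)\widehat{T_{\zeta(\eta)}f}(\eta)$, so that $\widetilde Q_{\theta,2}(q)=\widetilde Q(q,q)$. For any $C_0>1$ we have $k\ge\max(1/2,\jp{\eta}/3)$ on the support of $\chi$. Hence \eqref{eq.holder} and \eqref{eq.fubini} give
\[
\norm{\widetilde Q(q,f)}_{W^{\alpha,2}}\le C\rho\,\norm{q}_{W^{\beta,2}}\norm{f}_{W^{\beta,2}}\qquad\text{for $q,f$ supported in }B_\rho.
\]
For general $q\in W_2^{\beta,2}$, take a standard smooth dyadic partition of unity $1=\sum_{i\ge0}\varphi_i$, with $\jp{x}$ comparable to $2^i$ on the support of $\varphi_i$. The functions $4^i\jp{x}^{-2}\varphi_i$ and their derivatives are bounded uniformly in $i$, so
\[
\norm{\varphi_iq}_{W^{\beta,2}}\le C4^{-i}\norm{\jp{\cdot}^2q}_{W^{\beta,2}}\le C4^{-i}\norm{q}_{W_2^{\beta,2}}.
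\]
(The last step is Leibniz's rule for $(1-\Delta)(\jp{\cdot}^{-\beta}v)$, with $v=\jp{\cdot}^\beta\widehat q\in W^{2,2}$.) The same partition and \eqref{eq.m} show that $R_k$ is bounded from $W^{0,2}_2$ to $W^{0,2}_{-2}$. Thus \eqref{eq.Qj} makes sense for $j=2$ and can be expanded bilinearly, which gives
\[
\norm{\widetilde Q_{\theta,2}(q)}_{W^{\alpha,2}}
\le\sum_{i,l\ge0}\norm{\widetilde Q(\varphi_iq,\varphi_lq)}_{W^{\alpha,2}}
\le C\sum_{i,l\ge0}2^{\max(i,l)}4^{-i-l}\,\norm{q}_{W_2^{\beta,2}}^2.
\]
The last sum converges.
\end{proof}

\section{Limitations on the gain of regularity}\label{sec.5}

We shall use Peetre's inequality: for $t\ge0$,
\begin{equation}\label{eq.peetre}
2^{-t}\jp{\xi}^{-t}\jp{\eta}^{-t}\le\jp{\eta-\xi}^{-t}\le2^{t}\jp{\xi}^{t}\jp{\eta}^{-t}.
\end{equation}
Let $\phi=\phi_0*\phi_0$, where $\phi_0\in C_c^\infty(\RR^n)$ is real, radial and not zero, so that $\widehat\phi\ge0$. For $b>0$ put $s=b+n/2$ and, as in \cite{M18}, define $g_b:=\phi\,G$, where $\widehat G=\jp{\cdot}^{-s}$. The function $g_b$ is real, radial and compactly supported. Since $\widehat{g_b}=(2\pi)^{-n}\widehat\phi*\jp{\cdot}^{-s}$, inequality \eqref{eq.peetre} gives
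\begin{equation}\label{eq.g}
c\jp{\xi}^{-s}\le\widehat{g_b}(\xi)\le C\jp{\xi}^{-s}\qquad\text{for all }\xi\in\RR^n.
\end{equation}
Here and below $c$ is a positive constant. In particular $\norm{g_b}_{s,\infty}<\infty$, and $g_b\in W^{\beta,2}$ for all $\beta<b$. We set
\[
\gamma_0:=\min\big(1,\,s-(n-2)\big)=\min\big(1,\,b-(n-4)/2\big).
\]

\begin{theorem}\label{teo.count}
For $b>0$, neither $Q_{\theta,2}(g_b)$ nor $Q_{F,2}(g_b)$ belongs to $W^{b+\gamma_0,2}_{loc}(\RR^n)$. If also $b>(n-4)/2$, then neither $g_b-(g_b)_\theta$ nor $g_b-(g_b)_F$ belongs to that space.
\end{theorem}

The two lemmas used in the proof are streamlined forms of Lemmas 5.2 and 5.4 of \cite{M18}.

\begin{lemma}\label{lemma.lower}
For $|\eta|\ge1$ and $\eta\cdot\theta\neq0$, with $c$ independent of $\theta$,
\[
-\im\widehat{Q_{\theta,2}(g_b)}(\eta)\ge c\,|\eta\cdot\theta|\,\jp{\eta}^{-s-\gamma_0-1}.
\]
\end{lemma}

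\begin{proof}
With $\zeta$ and $k$ as in \eqref{eq.zeta},
\[
\widehat{Q_{\theta,2}(g_b)}(\eta)=\lim_{\varepsilon\downarrow0}\,(2\pi)^{-n}\int\frac{\widehat{g_b}(\eta-\xi)\,\widehat{g_b}(\xi)}{k^2-|\xi+\zeta|^2+i\varepsilon}\,d\xi.
\]
The numerator is real, continuous and integrable, so
\[
-\im\widehat{Q_{\theta,2}(g_b)}(\eta)=\frac{\pi}{2k(2\pi)^n}\int_{|\xi+\zeta|=k}\widehat{g_b}(\eta-\xi)\,\widehat{g_b}(\xi)\,d\sigma(\xi).
\]
The integrand is positive. The sphere passes through the origin and has diameter $2k\ge|\eta|$, so for $1\le L\le|\eta|$ its intersection with $B_L$ has area at least $cL^{n-1}$. There the integrand is at least $c\jp{\eta}^{-s}L^{-s}$, by \eqref{eq.g}. Taking the better of $L=1$ and $L=|\eta|$, we find that the integral is at least
\[
c\jp{\eta}^{-s+\max(0,\,n-1-s)}=c\jp{\eta}^{-s+1-\gamma_0}.
\]
Finally, $k^{-1}=2|\eta\cdot\theta|/|\eta|^2$.
\end{proof}

\begin{lemma}\label{lemma.loc}
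Let $0<t<t'$ and $\theta\in\SP^{n-1}$. Suppose that $\widehat h\in L^\infty$ and that, almost everywhere outside some ball,
\begin{equation}\label{eq.hyp}
\im\widehat h(\eta)\ge c\,|\eta\cdot\theta|\,\jp{\eta}^{-t-1}-C\jp{\eta}^{-t'}.
\end{equation}
Then $h\notin W^{t-n/2,2}_{loc}(\RR^n)$.
\end{lemma}

\begin{proof}
After increasing $C$, \eqref{eq.hyp} holds almost everywhere in $\RR^n$. Since $\widehat\phi\ge0$, we can insert it in
\[
\im\widehat{\phi h}(\eta)=(2\pi)^{-n}\int\widehat\phi(\xi)\,\im\widehat h(\eta-\xi)\,d\xi.
\]
In the positive term keep only a half space $\pm\,\xi\cdot\theta\ge0$ on which $|(\eta-\xi)\cdot\theta|\ge|\eta\cdot\theta|$. As $\widehat\phi$ is a nonzero radial Schwartz function, \eqref{eq.peetre} shows that $\phi h$ satisfies \eqref{eq.hyp} with other constants. Hence $|\widehat{\phi h}(\eta)|\ge c\jp{\eta}^{-t}$ for all large $\eta$ in the cone $|\eta\cdot\theta|\ge|\eta|/2$, and so $\phi h\notin W^{t-n/2,2}$.
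\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.count}]
We apply Lemma \ref{lemma.loc} with $t=s+\gamma_0$. Note that $t=\min(s+1,2b+2)>0$ and $t-n/2=b+\gamma_0$.

First let $h=-\widetilde Q_{\theta,2}(g_b)$. Its Fourier transform is bounded, by \eqref{eq.T}, \eqref{eq.m} and the Cauchy--Schwarz inequality. It satisfies \eqref{eq.hyp} by Lemma \ref{lemma.lower}.

If $b>(n-4)/2$, then $\gamma_0>0$ and the triple $(\infty,s,\tfrac34\gamma_0)$ is admissible. Let $h=\chi(D)(g_b-(g_b)_\theta)$. Proposition \ref{prop.series} with $l=3$ gives
\[
\big|\widehat h(\eta)+\chi(\eta)\widehat{Q_{\theta,2}(g_b)}(\eta)\big|\le C\jp{\eta}^{-s-\frac32\gamma_0}.
\]
So $\widehat h$ is again bounded and satisfies \eqref{eq.hyp}, with $t'=s+\frac32\gamma_0>t$.

In both cases the constants are independent of $\theta$. The average of $|\eta\cdot\theta|$ over $\SP^{n-1}$ is $c|\eta|$, so the averages of these two families also satisfy \eqref{eq.hyp}, for any fixed direction. This proves the statements about full data.
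\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.limit} and end of the proof of Theorem \ref{teo.Q2}]
For each $b>\beta$ the hypothesis applies to $q=g_b$. Theorem \ref{teo.count} then forces
\[
\alpha<b+\gamma_0=\min\big(b+1,\,2b-(n-4)/2\big).
\]
Letting $b\downarrow\beta$ gives \eqref{eq.nec}.
\end{proof}

\begin{remark}
Backscattering corresponds to the choice $\zeta(\eta)=-\eta/2$. Section \ref{sec.4} uses only that $|\zeta(\eta)|\ge|\eta|/2$, and Lemma \ref{lemma.lower} then holds with $|\eta|$ in place of $|\eta\cdot\theta|$. The same proofs therefore give Theorems 1 and 2 of \cite{M19}.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of \eqref{eq.sphere}]
If $\lambda\ge n-1$, bound the integrand by $1$. Suppose that $\lambda<n-1$. A sphere of radius $r$ meets a ball of radius $L$ in a set of area at most $C\min(r,L)^{n-1}\le Cr^\lambda L^{n-1-\lambda}$. Splitting the sphere into the sets where $2^i\le\jp{z-y}<2^{i+1}$, we bound the integral by $Cr^\lambda\sum_{i\ge0}2^{i(n-1-\lambda-t)}\le Cr^\lambda$.
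\end{proof}

\begin{proof}[Proof of uniqueness in Proposition \ref{prop.series}]
Let $v\in L^2_{loc}$ satisfy $v=R_k(qv)$. Then $f=e_{-\zeta}qv$ is integrable, is supported in $B_\rho$, and satisfies $f=T_\zeta f$. The function $m_{k,\rho}(D)(qv)$ has compact support and differs from $v$ by a smooth function, so it lies in $L^2$. Hence \eqref{eq.T} is still valid for this $f$. H\"older's inequality and Lemma \ref{lemma.weight}, with $y=\zeta+\eta$, give
\[
\norm{\widehat f\,}_{L^\infty}\le C\rho\,k^{-\gamma}\norm{q}_{s,p}\norm{\widehat f\,}_{L^\infty}.
\]
For large $k$ this forces $f=0$, and therefore $v=0$.
\end{proof}

\end{document}
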